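\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathbb F}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\epsilon}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\arank}{arank}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\im}{im}
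\DeclareMathOperator{\cub}{cub}

\title{The optimal exponent in the local $U^4$-inverse theorem over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be any prime and let $f\colon\F_p^n\to\C$ be 1-bounded with $\|f\|_{U^4}\geq\delta$. We prove that $f$ has correlation at least $\delta^{8/3+\eps}$ with a cubic phase multiplied by a weight that has $L^1$-norm at most 1 and polynomially many frequencies. We also prove that $f$ has correlation $(1-o(1))\delta^{8/3}$ with a cubic phase on an affine subspace of polynomial codimension. The exponent $8/3$ and the constant $1$ are best possible, and polynomially many frequencies are necessary. The first result strengthens the polynomial $U^4$-inverse theorem of Green and Peluse, which is an input to our proofs.
\end{abstract}

\maketitle

\section{Introduction}

The inverse theorem for the Gowers norms over $\F_p^n$ says that a bounded function with large $U^{k+1}$-norm correlates with a polynomial phase of degree at most $k$. It is due to Bergelson, Tao, and Ziegler \cite{BTZ10,TZ10,TZ12}, and in low characteristic the polynomial must be allowed to be non-classical. This paper is about the size of the correlation when $k=3$.

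Suppose that $\|f\|_{U^4}\geq\delta$. The first effective bound was obtained by Gowers and Mili\'cevi\'c \cite{GM17} for $p\geq5$. Tidor \cite{Tid22} treated $p=2,3$, with a correlation that is triple exponentially small in a power of $\log(1/\delta)$. Mili\'cevi\'c \cite{Mil24} then proved a quasipolynomial bound; see also \cite{Mil26,Pel26}. Very recently Green and Peluse \cite{GP26} obtained correlation $\delta^{C}$ for every $p$, building on the polynomial $U^3$-inverse theorem of Gowers, Green, Manners, and Tao \cite{GGMT25,GGMT24}. They report a similar result for $p\geq5$ by Albinhassan, Kelbel, Mercuri, and Michalewski. Their exponent $C$ is unspecified and depends on $p$.

Once the bound is polynomial, the next question is the exponent. We answer it for the local form of the theorem, in which the cubic phase may be restricted to an affine subspace or modulated by a few linear phases. Local formulations go back to the $U^3$-inverse theorem of Green and Tao \cite{GT08} and the quadratic averages of Gowers and Wolf \cite{GW11}. The answer is $8/3$ in every characteristic.

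\subsection{Statement of main result}

Throughout, $V=\F_p^n$. We write $e(t)=e^{2\pi it}$ and $e_p(t)=e(t/p)$, and $\chi_\xi(x)=e_p(\xi\cdot x)$ for $\xi\in V$. Inner products and $L^q$-norms use the uniform probability measure, and $\wh f(\xi)=\ip f{\chi_\xi}$. The \emph{frequencies} of $f$ are the $\xi$ with $\wh f(\xi)\neq0$. Put $T_hf(x)=f(x+h)$, $\partial_hf=T_hf\cdot\ol f$, and $\Delta_hP=T_hP-P$.

\begin{defn}
The \textbf{Gowers norm} of $f\colon V\to\C$ is given by $\|f\|_{U^k}^{2^k}=\E_{x,h_1,\dots,h_k}\partial_{h_1}\cdots\partial_{h_k}f(x)$. A (non-classical) \textbf{polynomial} of degree at most $k$ is a map $P\colon V\to\R/\Z$ with $\Delta_{h_1}\cdots\Delta_{h_{k+1}}P=0$ for all $h_1,\dots,h_{k+1}$. We call $P$ \textbf{quadratic} or \textbf{cubic} if it has degree at most 2 or at most 3, respectively.
\end{defn}

\begin{thm}\label{thm:main}
For every prime $p$ and $\eps>0$ there is a constant $C$ with the following property. Let $0<\delta\leq1/2$ and let $f\colon V\to\C$ satisfy $\|f\|_\infty\leq1$ and $\|f\|_{U^4}\geq\delta$. Then there are a cubic $P$ and a function $\phi\colon V\to\C$ with $\|\phi\|_1\leq1$ and at most $\delta^{-C}$ frequencies such that
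\[
\bigl|\E_{x\in V}f(x)\ol{\phi(x)}e(-P(x))\bigr|\geq\delta^{8/3+\eps}\|f\|_2^{-5/3}\geq\delta^{8/3+\eps}.
\]
\end{thm}

Every Fourier coefficient of $\phi$ has modulus at most 1. Expanding $\phi$ therefore recovers the theorem of Green and Peluse, and with it the correlation bound of \cite{Tid22}. We use their theorem in the proof, and we do not improve their exponent for an unweighted phase.

The basic example of a weight with $\|\phi\|_1=1$ is the normalized indicator of an affine subspace. For these weights we prove an inequality with no loss in the exponent or in the constant. Norms and polynomials on an affine subspace $W$ are defined by identifying $W$ with a vector space. Set
\[
\cub(f;W)=\max_{P\text{ cubic}}\bigl|\E_{x\in W}f(x)e(-P(x))\bigr|.
\]
A \textbf{linear partition} of $V$ is a partition obtained from $\{V\}$ by repeatedly choosing a cell and splitting it into the cosets of a subspace.

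\begin{thm}\label{thm:local}
For every prime $p$ there is a constant $C$ with the following property. For $0<\eta\leq1/2$ and every $f\colon V\to\C$ with $\|f\|_\infty\leq1$, there is a linear partition $\cP$ of $V$ with all cells of codimension at most $\eta^{-C}$ such that
\begin{equation}\label{eq:local}
\|f\|_{U^4}^{16/5}\leq\sum_{W\in\cP}\frac{|W|}{|V|}\,\|f\|_{L^2(W)}^2\cub(f;W)^{6/5}+\eta.
\end{equation}
\end{thm}

Replacing $\eta$ by $\eta\delta^{16/5}$ shows that if $\|f\|_{U^4}\geq\delta$, then
\begin{equation}\label{eq:onecoset}
\cub(f;W)\geq(1-\eta)\delta^{8/3}
\end{equation}
for some affine subspace $W$ of codimension $(\eta\delta)^{-O_p(1)}$. Both theorems are sharp in the following sense.

\begin{prop}\label{prop:sharp}
Fix a prime $p$.
\begin{enumerate}
\item[(a)] Let $\delta=p^{-3m/8}$ for an integer $m\geq1$. For every $c\geq0$ and $\eta>0$ there are $V$ and $f\colon V\to\C$ with $|f|=1$ and $\|f\|_{U^4}\geq\delta-\eta$ such that $\cub(f;W)\leq\delta^{8/3}+\eta$ whenever $\codim W\leq c$.
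\item[(b)] For arbitrarily small $\delta$ there is a 1-bounded $f$ with $\|f\|_{U^4}\geq\delta$ and the following two properties. If $P$ is cubic, $\|\phi\|_1\leq1$, and $|\ip f{\phi e(P)}|\geq\delta^3$, then $\phi$ has $\gg\delta^{-1}$ frequencies. Every linear partition satisfying \eqref{eq:local} with $\eta=\delta^{16/5}/2$ has a cell of codimension $\gg\delta^{-4/5}$.
\end{enumerate}
\end{prop}

A weight with $c$ frequencies is constant on the cosets of a subspace of codimension at most $c$. So (a) shows that the exponent in Theorem~\ref{thm:main}, and the exponent and constant in \eqref{eq:onecoset}, cannot be improved even if the complexity is an arbitrary function of $\delta$. Part (b) shows that the complexity in both theorems has to be polynomial.

\subsection{Proof strategy}

The exponent comes from the following model. Suppose that $f=\sum_Qa_Qe(Q)$, where $Q$ ranges over a group of quadratics whose nonzero elements have high rank. Then $\|f\|_{U^4}$ is essentially the $U^4$-norm of the coefficient function $a$ with respect to counting measure. Young's inequality bounds this by $\|a\|_{\ell^{16/5}}\leq\|a\|_{\ell^2}^{5/8}\|a\|_{\ell^\infty}^{3/8}$, so some coefficient is at least $\delta^{8/3}$.

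Theorem~\ref{thm:local} is proved by reducing to this model with an energy increment and a regularization in the style of \cite{GT09}. That argument passes to polynomial codimension, so the resulting weight has exponentially many frequencies. Theorem~\ref{thm:main} needs a different argument, in two steps.

\medskip

\noindent\textbf{Quadratic structure of the derivatives:} We show that, up to small losses, a bounded function $u$ satisfies $\|u\|_{U^3}^8\lesssim\|u\|_2^2m^3$. Here $m$ is the largest $L^2$-mass that a function $ue(-Q)$, with $Q$ quadratic, has on its large Fourier coefficients. Taking $u=\partial_hf$ gives $m\gtrsim\delta^{16/3}$ for many $h$.

\medskip

\noindent\textbf{Integration:} We show that if many derivatives $\partial_hf$ have $m\geq\mu$, then $f$ has weighted cubic correlation $\gtrsim\mu^{1/2}$.

\medskip

In both steps the known inverse theorems are used only to locate the relevant polynomials. Their exponents enter the number of frequencies, while the size of the correlation is determined by orthogonality. The difficulty is that quadratic phases at intermediate rank distance are neither equivalent nor orthogonal. We handle this with a covering argument over a bounded number of scales, which accounts for the $\eps$.

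\subsection{Low characteristic}

No case distinction on $p$ is needed. We handle polynomials through their total derivatives, and the symmetrization and integration arguments required for $p=2,3$ (see \cite{Tid22}) are contained in the inverse theorem that we quote.

\medskip

\noindent\textbf{Structure of paper.} Section~\ref{sec:prelim} collects standard tools. Section~\ref{sec:deriv} contains the covering argument. Theorem~\ref{thm:local} is proved in Section~\ref{sec:regular}, Theorem~\ref{thm:main} in Section~\ref{sec:main}, and Proposition~\ref{prop:sharp} in Section~\ref{sec:examples}. Section~\ref{sec:concl} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

Implied constants may depend on $p$, and on $\eps$ when it is present. The parameter $\kappa$ always lies in $(0,1/2]$, so constant factors can be absorbed into $\kappa^{O(1)}$.

\begin{thm}[\cite{GGMT25,GGMT24} for $k=2$; {\cite[Theorem 1.1]{GP26}} for $k=3$]\label{thm:inverse}
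Let $k\in\{2,3\}$. If $f\colon V\to\C$ is 1-bounded and $\|f\|_{U^{k+1}}\geq\kappa$, then $|\ip f{e(P)}|\geq\kappa^{O(1)}$ for some polynomial $P$ of degree at most $k$.
\end{thm}

The Gowers inner product of functions $f_\omega$, $\omega\in\{0,1\}^k$, is
\[
\langle(f_\omega)\rangle_{U^k}=\E_{x,h_1,\dots,h_k}\prod_\omega\mathcal C^{|\omega|}f_\omega(x+\omega\cdot h),
\]
where $\mathcal C$ is complex conjugation. The Gowers--Cauchy--Schwarz inequality bounds its modulus by $\prod_\omega\|f_\omega\|_{U^k}$. We also use that $|\ip f{e(P)}|\leq\|f\|_{U^k}$ when $\deg P<k$, and that a cubic with $P(0)=0$ takes values in $p^{-3}\Z/\Z$. See \cite[Lemmas 1.7 and B.1]{TZ12} for these facts.

If $\deg P\leq j$, the total derivative $d^jP(h_1,\dots,h_j)=\Delta_{h_1}\cdots\Delta_{h_j}P$ is a symmetric $j$-linear form with values in $p^{-1}\Z/\Z\cong\F_p$. The analytic rank of a multilinear form $T$ is defined by $p^{-\arank T}=\E e_p(T)$, and for bilinear forms it is the usual rank. Thus
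\begin{equation}\label{eq:bias}
|\E e(P)|\leq\|e(P)\|_{U^j}=p^{-\arank(d^jP)/2^j}.
\end{equation}
The next statement is the trilinear case of the comparison between analytic rank and partition rank \cite{Mil19,Jan20,Lov19}; see also \cite[Section 2]{Tid22}. A trilinear form of partition rank one has a linear factor, which gives the form stated here.

\begin{thm}\label{thm:rank}
Let $T$ be a trilinear form on $V$ and let $R\geq2$. If $\arank T\leq R$, then $T$ vanishes on $H^3$ for a subspace $H$ of codimension at most $R^{O(1)}$. Conversely, if $T$ vanishes on $H^3$, then $\arank T\leq3\codim H$.
\end{thm}

For a quadratic $Q$, let $M_Q$ be the symmetric matrix of $d^2Q$ and put $\rank Q=\rank M_Q$. Then
\begin{equation}\label{eq:quad}
e(Q(x+h)-Q(x))=e(Q(h)-Q(0))\chi_{M_Qh}(x).
\end{equation}
Averaging in $x$ and $h$ gives the Gauss sum bound $|\E e(Q)|\leq p^{-\rank(Q)/2}$. By \eqref{eq:quad}, $e(Q)$ is an eigenfunction of every translation by an element of $\ker M_Q$. Its frequencies therefore lie in one coset of $\im M_Q$, and there are at most $p^{\rank Q}$ of them.

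\begin{lemma}\label{lem:bessel}
Let $Q_1,\dots,Q_t$ be quadratics with $\rank(Q_i-Q_j)\geq D$ for $i\neq j$, and let $\Gamma_1,\dots,\Gamma_t\subseteq V$ have size at most $L$. Then for every $v\colon V\to\C$,
\[
\sum_{i=1}^t\sum_{\gamma\in\Gamma_i}|\ip v{e(Q_i)\chi_\gamma}|^2\leq(1+tLp^{-D/2})\|v\|_2^2.
\]
\end{lemma}

\begin{proof}
The Gram matrix of the functions $e(Q_i)\chi_\gamma$ has ones on the diagonal. Its other entries vanish when the indices $i$ agree, and otherwise have modulus at most $p^{-D/2}$. Its operator norm is thus at most $1+tLp^{-D/2}$.
\end{proof}

The following inequality can be found in the work of Eisner and Tao \cite{ET12}. By homogeneity it holds equally for counting measure and for probability measure.

\begin{lemma}\label{lem:young}
For a function $a$ on a finite abelian group, $\|a\|_{U^k}\leq\|a\|_{L^{2^k/(k+1)}}$.
\end{lemma}

\begin{proof}
The case $k=1$ is trivial. Assume the result for $k$ and put $b=|a|^{2^k/(k+1)}$. Then
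\[
\|a\|_{U^{k+1}}^{2^{k+1}}=\E_h\|\partial_ha\|_{U^k}^{2^k}\leq\E_h\bigl(\E_xb(x)b(x+h)\bigr)^{k+1}\leq\|b\|_{2(k+1)/(k+2)}^{2(k+1)}
\]
by Young's convolution inequality. This is the result for $k+1$.
\end{proof}

Finally we need a dense model lemma, proved by the duality argument of \cite{Gow10,RTTV08}. For $s\geq1$, let $\Phi_s$ be the set of $\phi\colon V\to\C$ with $\|\phi\|_1\leq1$ and $\sum_\xi|\wh\phi(\xi)|\leq s$.

\begin{lemma}\label{lem:model}
If $|\ip w\phi|\leq\theta$ for all $\phi\in\Phi_s$, then $w=w_1+w_2$ with $\|w_1\|_\infty\leq\theta$ and $\|\wh{w_2}\|_\infty\leq\theta/s$.
\end{lemma}

\begin{proof}
Such sums form a compact, convex, balanced set. If $w$ is outside it, then some $\phi\neq0$ satisfies $|\ip w\phi|>\theta\bigl(\|\phi\|_1+s^{-1}\sum_\xi|\wh\phi(\xi)|\bigr)$. Scale $\phi$ so that the bracket equals 1. Then $\phi\in\Phi_s$, a contradiction.
\end{proof}

\section{Large Fourier coefficients of derivatives}\label{sec:deriv}

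Our first lemma replaces an unknown function by a polynomial phase. It applies the inverse theorem to a dual function, a device familiar from degree-lowering arguments such as \cite{PP24}.

\begin{lemma}\label{lem:replace}
Let $k\in\{2,3\}$, let $u,v$ be 1-bounded, and let $B\subseteq V$ have density at least $\kappa$. Suppose that for each $h\in B$ there is a polynomial $R_h$ of degree at most $k-1$ with $|\ip{T_hu\cdot\ol v}{e(R_h)}|\geq\kappa$. Then there are a polynomial $P$ of degree at most $k$ and a set $B'\subseteq B$ of density at least $\kappa^{O(1)}$ such that
\[
|\ip{T_he(P)\cdot\ol v}{e(R_h)}|\geq\kappa^{O(1)}\qquad\text{for all }h\in B'.
\]
\end{lemma}

\begin{proof}
Put $R_h=0$ for $h\notin B$. Choose $c_h$ with $|c_h|=1_B(h)$ and $\E_hc_h\ip{T_hu\cdot\ol v}{e(R_h)}\geq\kappa^2$. The function $F(y)=\E_h\ol{c_h}\,v(y-h)e(R_h(y-h))$ is 1-bounded, and for every $w$ we have
\begin{equation}\label{eq:dual}
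\ip wF=\E_hc_h\ip{T_hw\cdot\ol v}{e(R_h)}.
\end{equation}
Taking $w=u$ gives $\|F\|_2\geq\kappa^2$. Taking $w=F$ and using H\"older and Gowers--Cauchy--Schwarz gives
\[
\kappa^4\leq\E_h\|T_hF\cdot\ol v\|_{U^k}\leq\|F\|_{U^{k+1}}\|v\|_{U^{k+1}}\leq\|F\|_{U^{k+1}}.
\]
By Theorem~\ref{thm:inverse}, $|\ip{e(P)}F|\geq\kappa^{O(1)}$ for some $P$ of degree at most $k$. Now take $w=e(P)$ in \eqref{eq:dual} and average.
\end{proof}

Write $A_{u,v}(h,\xi)=\ip{T_hu\cdot\ol v}{\chi_\xi}$. Parseval's identity and \eqref{eq:quad} give
\begin{align}
\sum_\xi|A_{u,v}(h,\xi)|^2&=\|T_hu\cdot\ol v\|_2^2,\label{eq:A1}\\
\E_h|A_{u,v}(h,\xi)|^2&=\sum_\gamma|\wh u(\gamma+\xi)|^2|\wh v(\gamma)|^2,\label{eq:A2}\\
|A_{u,v}(h,M_Qh+\xi)|&=|A_{ue(-Q),ve(-Q)}(h,\xi)|.\label{eq:A3}
\end{align}

\begin{lemma}\label{lem:cover}
Let $u,v$ be 1-bounded. There are quadratics $Q_1,\dots,Q_N$ and vectors $b_1,\dots,b_N$, with $1\leq N\leq\kappa^{-O(1)}$, such that the following holds for all $h$ outside a set of density at most $\kappa$. Every $\xi$ with $|A_{u,v}(h,\xi)|\geq\kappa$ equals $M_{Q_i}h+b_i$ for some $i$.
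\end{lemma}

\begin{proof}
By \eqref{eq:A1}, the set $\Omega$ of pairs $(h,\xi)$ with $|A_{u,v}(h,\xi)|\geq\kappa$ has size at most $\kappa^{-2}|V|$. Start with $Q_1=0$ and $b_1=0$, and cover $\Omega$ greedily.

Suppose that for a set of $h$ of density greater than $\kappa$ there is an uncovered pair $(h,\xi_h)\in\Omega$. Apply Lemma~\ref{lem:replace} with $k=2$ and $e(R_h)=\chi_{\xi_h}$. By \eqref{eq:quad}, we obtain a quadratic $Q$ such that $|\wh{e(Q)\ol v}(\xi_h-M_Qh)|\geq\kappa^{O(1)}$ for at least $\kappa^{O(1)}|V|$ of these $h$. The function $e(Q)\ol v$ has at most $\kappa^{-O(1)}$ Fourier coefficients of this size. Hence some graph $\xi=M_Qh+b$ contains at least $\kappa^{O(1)}|V|$ uncovered points of $\Omega$. Add it to the list. The process ends after at most $\kappa^{-O(1)}$ steps.
\end{proof}

Lemma~\ref{lem:cover} loses a large power of $\kappa$ in the number of graphs. The next result regroups the graphs so that their total $L^2$-mass loses only $\kappa^{-\eps}$. For $\tau>0$ let
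\[
S_\tau w=\sum_{\gamma:\,|\wh w(\gamma)|\geq\tau}\wh w(\gamma)\chi_\gamma.
\]

\begin{prop}\label{prop:group}
Let $0<\eps<1$ and let $u,v$ be 1-bounded. There are quadratics $Q_a$ and thresholds $\tau_a\geq\kappa^{O(1)}$, indexed by a finite set $I$, such that the functions $v_a=S_{\tau_a}(ve(-Q_a))$ have the following properties.
\begin{enumerate}
\item[(i)] $\sum_{a\in I}\|v_a\|_2^2\ll\kappa^{-\eps}(\|v\|_2^2+\kappa)$.
\item[(ii)] Let $(u_a)_{a\in I}$ be any functions such that $\|u_a\|_2\leq1$ and all Fourier coefficients of $ue(-Q_a)-u_a$ have modulus at most $\tau_a$. Then for all $h$ outside a set of density at most $2\kappa$, and for $q\in\{2,4\}$,
\[
\sum_{\xi:\,|A_{u,v}(h,\xi)|\geq\kappa}|A_{u,v}(h,\xi)|^q\leq2^q\sum_{a\in I}\sum_{\xi}|A_{u_a,v_a}(h,\xi)|^q.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Take $Q_1,\dots,Q_N$ and $b_1,\dots,b_N$ from Lemma~\ref{lem:cover}, and abbreviate $M_i=M_{Q_i}$. Choose an integer $J=O(1)$ with $\kappa^{-\eps J}>2N/\kappa$. Define scales as follows. Put $t_0=\kappa$. Given $t_j$, let $D_j$ be the least integer with $p^{D_j/2}\geq Nt_j^{-2}$, and put
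\[
t_{j+1}=\frac{\kappa^2t_j}{4Np^{D_j}}.
\]
Then $D_j\geq1$ and $t_{j+1}\geq(\kappa t_j)^{O(1)}$, so $t_J\geq\kappa^{O(1)}$.

Let $m_j(i)=\|S_{t_j}(ve(-Q_i))\|_2^2\in[0,1]$. By the choice of $J$, for each $i$ there is $j(i)\in\{0,\dots,J-1\}$ with
\begin{equation}\label{eq:growth}
m_{j(i)+1}(i)+\kappa/N\leq\kappa^{-\eps}\bigl(m_{j(i)}(i)+\kappa/N\bigr).
\end{equation}
For each $j$, let $I_j$ be a maximal subset of $\{i:j(i)=j\}$ such that $\rank(Q_a-Q_{a'})\geq D_j$ for all distinct $a,a'\in I_j$. Put $I=\bigcup_jI_j$, and $\tau_a=t_{j+1}$ for $a\in I_j$.

A 1-bounded function has at most $t_j^{-2}$ Fourier coefficients of modulus at least $t_j$. Lemma~\ref{lem:bessel} therefore gives $\sum_{a\in I_j}m_j(a)\leq2\|v\|_2^2$. Together with \eqref{eq:growth}, this yields
\[
\sum_{a\in I}\|v_a\|_2^2=\sum_{a\in I}m_{j(a)+1}(a)\leq\kappa^{-\eps}(2J\|v\|_2^2+\kappa),
\]
which is (i).

By maximality, we can assign each $i$ to some $a\in I_{j(i)}$ with $\rank(Q_i-Q_a)<D_{j(i)}$. Let $Z_a$ be the union of the sets $b_i+\im(M_i-M_a)$ over the $i$ assigned to $a$. Then $|Z_a|\leq Np^{D_{j(a)}}$, and $M_ih+b_i\in M_ah+Z_a$ for all $h$ and all such $i$.

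Fix $a\in I$ and $b\in Z_a$, and write $u'=ue(-Q_a)$ and $v'=ve(-Q_a)$. We have
\[
A_{u',v'}-A_{u_a,v_a}=A_{u'-u_a,\,v'}+A_{u_a,\,v'-v_a}.
\]
By \eqref{eq:A2}, each term on the right, evaluated at $(h,b)$, has $L^2$-norm at most $\tau_a$ as a function of $h$. Hence
\begin{equation}\label{eq:close}
|A_{u',v'}(h,b)-A_{u_a,v_a}(h,b)|\leq\kappa/2
\end{equation}
outside a set of $h$ of density at most $16\tau_a^2/\kappa^2$. The union of these sets over all $a$ and $b$ has density at most
\[
\sum_{a\in I}Np^{D_{j(a)}}\cdot\frac{16\tau_a^2}{\kappa^2}\leq\sum_{a\in I}\frac{\kappa^2}{N}\leq\kappa.
\]

Let $h$ avoid this union and the exceptional set of Lemma~\ref{lem:cover}. If $|A_{u,v}(h,\xi)|\geq\kappa$, then $\xi=M_ah+b$ for some $a\in I$ and $b\in Z_a$. By \eqref{eq:A3} and \eqref{eq:close}, $|A_{u,v}(h,\xi)|\leq2|A_{u_a,v_a}(h,b)|$. Distinct $\xi$ give distinct pairs $(a,b)$, so (ii) follows.
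\end{proof}

We apply the proposition with two choices of the $u_a$. Define
\[
m_\tau(u)=\max_{Q\text{ quadratic}}\|S_\tau(ue(-Q))\|_2^2.
\]

\begin{cor}\label{cor:u3}
Let $0<\eps<1$. There is $\tau\geq\kappa^{O(1)}$, depending only on $p,\eps,\kappa$, such that every 1-bounded $u$ satisfies
\[
\|u\|_{U^3}^8\leq O\bigl(\kappa^{-\eps}(\|u\|_2^2+\kappa)\,m_\tau(u)^3\bigr)+3\kappa.
\]
\end{cor}

\begin{proof}
Apply Proposition~\ref{prop:group} with $v=u$ and $u_a=v_a$, and let $\tau$ be the uniform lower bound for the thresholds. We have $\|u\|_{U^3}^8=\E_h\sum_\xi|A_{u,u}(h,\xi)|^4$. By \eqref{eq:A1}, the coefficients smaller than $\kappa$ contribute at most $\kappa^2$, and the exceptional $h$ contribute at most $2\kappa$. By (ii) with $q=4$ and Lemma~\ref{lem:young} with $k=3$, the remaining terms contribute at most
\[
16\sum_a\|v_a\|_{U^3}^8\leq16\sum_a\|v_a\|_2^8\leq16\,m_\tau(u)^3\sum_a\|v_a\|_2^2.
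\]
Now use (i).
\end{proof}

\begin{cor}\label{cor:mass}
Let $0<\eps<1$. There is $s\leq\kappa^{-O(1)}$, depending only on $p,\eps,\kappa$, with the following property. Let $u,v$ be 1-bounded and let $\theta\leq1$. Suppose that $|\ip u{\phi e(Q)}|\leq\theta$ for all $\phi\in\Phi_s$ and all quadratics $Q$. Then for all $h$ outside a set of density at most $2\kappa$,
\[
\sum_{\xi:\,|A_{u,v}(h,\xi)|\geq\kappa}|A_{u,v}(h,\xi)|^2\ll\kappa^{-\eps}\theta^2(\|v\|_2^2+\kappa).
\]
\end{cor}

\begin{proof}
Let $1/s$ be the uniform lower bound for the thresholds in Proposition~\ref{prop:group}. Lemma~\ref{lem:model}, applied to $ue(-Q_a)$, gives functions $u_a$ that are admissible in (ii) and satisfy $\|u_a\|_\infty\leq\theta$. By (ii) with $q=2$ and \eqref{eq:A1}, the sum is at most
\[
4\sum_a\|T_hu_a\cdot\ol{v_a}\|_2^2\leq4\theta^2\sum_a\|v_a\|_2^2.
\]
Again use (i).
\end{proof}

\section{Regular groups of cubic polynomials}\label{sec:regular}

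In this section we prove Theorem~\ref{thm:local}.

\begin{defn}
Let $\cG$ be a group of cubics on a vector space, all vanishing at the origin. We call $\cG$ \textbf{$R$-regular} if it has no element of degree exactly 1, and every element $P$ of degree exactly $j\in\{2,3\}$ satisfies $\arank(d^jP)\geq R$.
\end{defn}

\begin{lemma}\label{lem:cubes}
Let $\cG$ be $R$-regular and put $\rho=p^{-R/8}$. Then $|\E e(P)|\leq\rho$ for all nonzero $P\in\cG$. Moreover, let $P_\omega\in\cG$ for $\omega\in\{0,1\}^4$. If
\begin{equation}\label{eq:affine}
P_\omega=P_0+\omega_1Q_1+\dots+\omega_4Q_4\qquad\text{for some quadratics }Q_1,\dots,Q_4\in\cG,
\end{equation}
then $\langle(e(P_\omega))\rangle_{U^4}=1$. Otherwise $|\langle(e(P_\omega))\rangle_{U^4}|\leq\rho$.
\end{lemma}

\begin{proof}
The first claim is \eqref{eq:bias}. Under \eqref{eq:affine}, the phase $\sum_\omega(-1)^{|\omega|}P_\omega(x+\omega\cdot h)$ is a signed sum of a fourth derivative of $P_0$ and third derivatives of the $Q_i$, so it vanishes.

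Suppose that $P_{\omega'}-P_\omega$ has degree 3 for two vertices that differ only in coordinate $i$. For fixed $h_i$, the average over the other variables is a $U^3$ inner product of polynomial phases. One of these polynomials has total derivative $\pm d^3(P_{\omega'}-P_\omega)$. Gowers--Cauchy--Schwarz and \eqref{eq:bias} bound the average by $\rho$.

We may therefore assume that every $P_\omega-P_0$ is quadratic. Subtracting $P_0$ from all the $P_\omega$ does not change the inner product, so we may assume that every $P_\omega$ is quadratic. Suppose that the alternating sum $S$ of the $P_\omega$ over some two-dimensional face, in directions $i$ and $j$, is nonzero. Then $\rank S\geq R$. For fixed $h_i$ and $h_j$ we obtain a $U^2$ inner product of quadratic phases, one of which has total derivative $\pm d^2S$. Its modulus is at most $p^{-R/4}\leq\rho$. Finally, if all these alternating sums vanish, then \eqref{eq:affine} holds.
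\end{proof}

\begin{lemma}\label{lem:tree}
If $\cP$ is a linear partition of $V$, then $\|g\|_{U^4}^{16/5}\leq\sum_{W\in\cP}\frac{|W|}{|V|}\|g\|_{U^4(W)}^{16/5}$ for every $g\colon V\to\C$.
\end{lemma}

\begin{proof}
By induction it is enough to treat the partition into cosets of a subspace $H$. For $y\in V/H$ let $a(y)$ be the $U^4$-norm of $g$ on the coset $y$. In the average defining $\|g\|_{U^4}^{16}$, fix $x,h_1,\dots,h_4$ modulo $H$ and apply Gowers--Cauchy--Schwarz on $H$. This gives $\|g\|_{U^4}\leq\|a\|_{U^4(V/H)}$. Now apply Lemma~\ref{lem:young}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $R\geq2$ be a parameter to be chosen. We construct cubics $P_1,P_2,\dots$ and successively finer linear partitions $\cP_0=\{V\},\cP_1,\dots$. At stage $t$, for an affine subspace $W$, let $\cG_W$ be the group generated by the restrictions of $P_1,\dots,P_t$ to $W$, normalized to vanish at a chosen origin of $W$. We maintain the condition that $\cG_W$ is $R$-regular for every $W\in\cP_t$. Let $\cB_t$ be the $\sigma$-algebra generated by $\cP_t$ and $P_1,\dots,P_t$.

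If $\|f-\E(f|\cB_t)\|_{U^4}\leq\eta/8$, we stop. Otherwise, Theorem~\ref{thm:inverse} applied to $(f-\E(f|\cB_t))/2$ gives a cubic $P_{t+1}$ with
\[
|\ip{f-\E(f|\cB_t)}{e(P_{t+1})}|\geq\eta^{O(1)}.
\]
Whichever refinement $\cP_{t+1}$ we choose, $e(P_{t+1})$ is $\cB_{t+1}$-measurable. Hence $\|\E(f|\cB_{t+1})\|_2^2\geq\|\E(f|\cB_t)\|_2^2+\eta^{O(1)}$. So there are at most $N=\eta^{-O(1)}$ stages, where $N$ does not depend on $R$.

After adding $P_{t+1}$ we restore regularity as follows. If $\cG_W$ is not $R$-regular, it contains some $P$ of degree exactly $j$, where either $j=1$, or $j\in\{2,3\}$ and $\arank(d^jP)<R$. The form $d^jP$ vanishes on a subspace of relative codimension at most $R^{O(1)}$, by Theorem~\ref{thm:rank} if $j=3$ and by linear algebra otherwise. Split $W$ into the cosets of this subspace. On each of them $P$ has degree at most $j-1$.

To bound the number of splittings, consider
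\[
\Psi(W)=\sum_{j=0}^2\log_p\bigl[\cG_W:\{P\in\cG_W:\deg P\leq j\}\bigr]\geq0.
\]
Adding a generator increases $\Psi$ by at most 9, since each generator has order dividing $p^3$. In a splitting, each of the three quotient groups is replaced by a quotient of itself, and at least one of them by a proper quotient. So $\Psi$ drops by at least 1. Each cell therefore results from at most $9N$ splittings, and has codimension at most $9NR^{O(1)}$.

Let $\cP$ and $\cB$ be the final partition and $\sigma$-algebra, and put $g=\E(f|\cB)$. Write $L=p^{3N}$ and $\rho=p^{-R/8}$, and fix $W\in\cP$. On $W$, the function $g$ is a 1-bounded function of the values of the normalized $P_i$, which lie in $p^{-3}\Z/\Z$. Expanding this function in characters gives
\[
g|_W=\sum_{P\in\cG_W}a_Pe(P),\qquad\sum_P|a_P|\leq L.
\]
For $P\in\cG_W$ the function $e(P)$ is $\cB$-measurable on $W$, so $\E_Wge(-P)=\E_Wfe(-P)$. The first part of Lemma~\ref{lem:cubes} now gives
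\[
\max_P|a_P|\leq\cub(f;W)+L\rho,\qquad\sum_P|a_P|^2\leq\|g\|_{L^2(W)}^2+L^2\rho\leq\|f\|_{L^2(W)}^2+L^2\rho.
\]
The second part, followed by Lemma~\ref{lem:young} on the group $\cG_W$ with counting measure, gives
\[
\|g\|_{U^4(W)}^{16}\leq\sum_{P,Q_1,\dots,Q_4\in\cG_W}\ \prod_{\omega}|a_{P+\omega\cdot Q}|+L^{16}\rho\leq\Bigl(\sum_P|a_P|^{16/5}\Bigr)^5+L^{16}\rho.
\]
We have $\sum_P|a_P|^{16/5}\leq\max_P|a_P|^{6/5}\sum_P|a_P|^2$. A suitable choice of $R=O(N+\log(1/\eta))$ therefore ensures that
\[
\|g\|_{U^4(W)}^{16/5}\leq\|f\|_{L^2(W)}^2\cub(f;W)^{6/5}+\eta/2.
\]
Sum over $W$ using Lemma~\ref{lem:tree}. Since $f$ and $g$ are 1-bounded and $\|f-g\|_{U^4}\leq\eta/8$, we also have $\|f\|_{U^4}^{16/5}\leq\|g\|_{U^4}^{16/5}+\eta/2$. This proves \eqref{eq:local}, and every cell has codimension at most $\eta^{-O(1)}$.
\end{proof}

\section{Proof of main theorem}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
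We may assume that $\eps<1$. Put $\eps_1=\eps/7$ and $\sigma=\|f\|_2^2$. By Lemma~\ref{lem:young}, $\delta^{16/5}\leq\sigma\leq1$.

\medskip

\noindent\textbf{Step 1: many derivatives have large mass.} Apply Corollary~\ref{cor:u3} with parameters $\eps_1$ and $\kappa=\delta^{16}/10$, obtaining $\tau\geq\delta^{O(1)}$. Define $\mu$ by
\begin{equation}\label{eq:mu}
\mu^3=c\,\delta^{16}\kappa^{\eps_1}\sigma^{-2},
\end{equation}
where $c=c(p,\eps)>0$ is small, and let $B=\{h:m_\tau(\partial_hf)\geq\mu\}$. Note that $\E_h\|\partial_hf\|_2^2=\sigma^2\geq\kappa$. Using the trivial bound for $h\in B$ and Corollary~\ref{cor:u3} for $h\notin B$, we get
\[
\delta^{16}\leq\E_h\|\partial_hf\|_{U^3}^8\leq\frac{|B|}{|V|}+O(\kappa^{-\eps_1}\sigma^2\mu^3)+3\kappa.
\]
If $c$ is small enough, then $B$ has density at least $\delta^{16}/2$.

For $h\in B$ choose a quadratic $Q_h$ such that $\psi_h=S_\tau(\partial_hf\cdot e(-Q_h))$ has $\|\psi_h\|_2^2\geq\mu$. In particular $\psi_h\neq0$. After adding a linear function to $Q_h$, we may assume that $|\ip{\partial_hf}{e(Q_h)}|\geq\tau$.

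\medskip

\noindent\textbf{Step 2: locating the cubic.} Apply Lemma~\ref{lem:replace} with $k=3$ and $u=v=f$. We obtain a cubic $P$, a set $B'\subseteq B$ of density at least $\delta^{O(1)}$, and $\beta\geq\delta^{O(1)}$ such that $|\ip{T_he(P)\cdot\ol f}{e(Q_h)}|\geq\beta$ for $h\in B'$. Put $g=fe(-P)$ and $R_h=\Delta_hP-Q_h$. Then $R_h$ is quadratic, and the last inequality reads $|\ip g{e(R_h)}|\geq\beta$.

Let $t=\lfloor2\beta^{-2}\rfloor+1$, and let $D$ be the least integer with $p^{D/2}\geq t$. By Lemma~\ref{lem:bessel}, there are no $t$ elements $h\in B'$ for which the $R_h$ have all pairwise differences of rank at least $D$. Take a maximal family with this separation property and apply the pigeonhole principle. We find a quadratic $R$ and a set $B''\subseteq B'$ of density at least $\delta^{O(1)}$ such that $\rank(R_h-R)<D$ for all $h\in B''$. Note that $p^D\leq\delta^{-O(1)}$.

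Put $v=ge(-R)$. Then
\[
\partial_hf\cdot e(-Q_h)=(T_hg\cdot\ol v)\,e(R_h-R),
\]
and therefore
\[
\|\psi_h\|_2^2=\ip{\partial_hf\cdot e(-Q_h)}{\psi_h}=\ip{T_hg\cdot\ol v}{\psi_he(R-R_h)}.
\]
For $h\in B''$, the function $\psi_he(R-R_h)$ has $L^2$-norm $\|\psi_h\|_2$, and its set of frequencies $\Gamma_h$ has size at most $\tau^{-2}p^D$. By Cauchy--Schwarz,
\begin{equation}\label{eq:mass}
\sum_{\xi\in\Gamma_h}|A_{g,v}(h,\xi)|^2\geq\|\psi_h\|_2^2\geq\mu\qquad\text{for all }h\in B''.
\end{equation}

\medskip

\noindent\textbf{Step 3: from mass to correlation.} Since $\mu\geq\delta^{O(1)}$, we can choose $C_2=C_2(p,\eps)\geq1$ so that $\kappa_2=\delta^{C_2}$ satisfies
\[
\kappa_2^2\tau^{-2}p^D\leq\mu/2,\qquad2\kappa_2<|B''|/|V|,\qquad\kappa_2\leq\sigma.
\]
By \eqref{eq:mass}, for every $h\in B''$ the coefficients with $|A_{g,v}(h,\xi)|\geq\kappa_2$ have total square mass at least $\mu/2$.

Let $s\leq\delta^{-O(1)}$ be given by Corollary~\ref{cor:mass} with parameters $\eps_1/C_2$ and $\kappa_2$, and put
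\[
\theta=\max\bigl\{|\ip f{\phi e(P')}|:\phi\in\Phi_s,\ P'\text{ cubic}\bigr\}\leq1.
\]
The hypothesis of that corollary holds for $u=g$, and its exceptional set is too small to contain $B''$. Since $\|v\|_2^2=\sigma$, we conclude that $\mu\ll\delta^{-\eps_1}\theta^2\sigma$. Cubing and inserting \eqref{eq:mu} gives $\theta^6\gg\delta^{16+19\eps_1}\sigma^{-5}$. Hence
\begin{equation}\label{eq:theta}
\theta\gg\delta^{8/3+\eps/2}\sigma^{-5/6}.
\end{equation}

\medskip

\noindent\textbf{Step 4: few frequencies.} Let $\phi\in\Phi_s$ and $P'$ attain $\theta$. We use Maurey's sampling argument. Write $\phi$ as the expectation of a random multiple of a character, of modulus at most $s$, and average $\lceil4s^2/\theta^2\rceil\leq\delta^{-O(1)}$ independent samples. Some outcome $\phi'$ satisfies $\|\phi-\phi'\|_2\leq\theta/2$. Then $\|\frac23\phi'\|_1\leq1$ and $|\ip f{\frac23\phi'e(P')}|\geq\theta/3$. By \eqref{eq:theta}, this proves the theorem when $\delta\leq\delta_0$, for a suitable $\delta_0=\delta_0(p,\eps)>0$.

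If $\delta_0<\delta\leq1/2$, apply Theorem~\ref{thm:local} with $\eta=\delta^{16/5}(1-\delta^{6\eps/5})\gg1$. The weights $\frac{|W|}{|V|}\|f\|_{L^2(W)}^2$ sum to $\sigma$, so some cell $W$, of codimension $O(1)$, has $\cub(f;W)\geq\delta^{8/3+\eps}\sigma^{-5/6}$. Take $\phi=\frac{|V|}{|W|}1_W$, which has $O(1)$ frequencies, and extend the cubic from $W$ to $V$ by an affine projection.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(a)]
Let $q=(q_1,\dots,q_m)$ and $q'=(q_1',\dots,q_m')$ consist of $2m$ copies of the form $\sum_{\ell=1}^rx_\ell y_\ell$, in disjoint sets of variables. For $a,b\in\F_p^m$ put $Q_{a,b}=(a\cdot q+b\cdot q')/p$. These quadratics form a $2r$-regular group. Define
\[
f=e_p(q\cdot q')=p^{-m}\sum_{a,b\in\F_p^m}e_p(-a\cdot b)\,e(Q_{a,b}).
\]

Expand $\|f\|_{U^4}^{16}$ and use Lemma~\ref{lem:cubes}. Up to an error that tends to zero as $r\to\infty$, the only contributions come from the $p^{10m}$ families $(a_\omega,b_\omega)$ that are affine in $\omega$. For such a family, $a_\omega\cdot b_\omega$ has degree at most 2 in $\omega$, so its alternating sum over $\{0,1\}^4$ vanishes. Each family thus contributes $p^{-16m}$, and $\|f\|_{U^4}^{16}\to p^{-6m}=\delta^{16}$.

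Since $\delta^{8/3}=p^{-m}$, it remains to arrange that
\begin{equation}\label{eq:l1}
\sum_{a,b}|\E_We(Q_{a,b}-P)|\leq1+\eta
\end{equation}
for every cubic $P$ and every $W$ of codimension at most $c$. Fix $R\geq2$ with $p^{2m-R/8}\leq1$. If $d^3P$ has analytic rank greater than $R$ on $W$, then \eqref{eq:l1} follows from \eqref{eq:bias}.

Otherwise, Theorem~\ref{thm:rank} splits $W$ into affine subspaces $W'$ on which $P$ is quadratic, of codimension at most $c'=c+R^{O(1)}$ in $V$. On $W'$, the difference of two distinct $Q_{a,b}$ has rank at least $2r-2c'$. So all but at most one of the quadratics $Q_{a,b}-P$ have rank at least $r-c'$ on $W'$. By the Gauss sum bound, the sum in \eqref{eq:l1} with $W'$ in place of $W$ is at most $1+p^{2m-(r-c')/2}$. Average over $W'$ and take $r$ large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}(b)]
Let $\alpha=p^{-m}\leq1/32$ and $J=\lfloor1/(32\alpha)\rfloor$. The coordinates on $V$ are $x_1,\dots,x_J\in\F_p^m$ together with $3rJ$ further variables. Let $C_1,\dots,C_J$ be copies of the cubic $\frac1p\sum_{\ell=1}^rz_\ell z_\ell'z_\ell''$ in disjoint sets of these further variables. Put
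\[
E_j=\{x_j=0\text{ and }x_i\neq0\text{ for all }i\neq j\},\qquad f=\sum_{j=1}^J1_{E_j}e(C_j).
\]
The $E_j$ are disjoint, so $f$ is 1-bounded. Below, $o(1)$ refers to $r\to\infty$ with $m$ fixed.

Analytic rank is additive over disjoint sets of variables. So every nonzero combination of the $C_j$ has degree 3, and its total derivative has analytic rank $\gg r$. By Lemma~\ref{lem:cubes} and a union bound over the 16 vertices of a cube,
\[
\|f\|_{U^4}^{16}=\sum_j\|1_{E_j}\|_{U^4}^{16}+o(1)\geq J\alpha^5(1-16J\alpha)+o(1)\geq\frac{\alpha^4}{128}+o(1).
\]
Define $\delta$ by $\delta^{16}=\alpha^4/200$. Then $\alpha\asymp\delta^4$, and $\|f\|_{U^4}\geq\delta$ for large $r$.

We claim that if $P$ is cubic, $\|\phi\|_1\leq1$, and $\phi$ is constant on the cosets of a subspace $H$ of codimension at most $1/\alpha$, then
\begin{equation}\label{eq:onej}
|\ip f{\phi e(P)}|\leq\max_j\E\bigl(|\phi|1_{x_j=0}\bigr)+o(1),
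\end{equation}
uniformly in $P$ and $\phi$. Shrink $H$ so that $x_1,\dots,x_J$ are also constant on its cosets. Its codimension is still bounded in terms of $m$. Suppose that $d^3(C_j-P)$ has analytic rank at most $R$ on $H$ for two values $j\neq j'$. By Theorem~\ref{thm:rank}, $d^3(C_j-C_{j'})$ vanishes on a subspace of codimension bounded in terms of $m$ and $R$. This is impossible for large $r$. So for all but at most one $j$, \eqref{eq:bias} shows that $e(C_j-P)$ has mean $o(1)$ on every coset of $H$. This proves \eqref{eq:onej}.

If $\|\phi\|_1\leq1$ and $\phi$ has $s\leq1/\alpha$ frequencies, then $\|\phi\|_\infty\leq s$, and \eqref{eq:onej} is at most $s\alpha+o(1)$. Thus correlation $\delta^3$ requires $s\gg\delta^{-1}$.

Finally, let $\cP$ be a linear partition with all cells of codimension at most $c\leq1/\alpha$. Call $j$ \emph{active} on an affine subspace $W$ if some nonzero linear function of $x_j$ is constant on $W$. At most $\codim W$ indices are active on $W$, and if $j$ is not active then $\PP_W(x_j=0)=\alpha$. When a cell is split, $j$ becomes active on all of its parts or on none. Let $W$ be the cell of $\cP$ containing a random point. Conditioning on the cell at whose splitting $j$ becomes active, we get
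\[
\PP(j\text{ is active on }W\text{ and }x_j=0)=\alpha\,\PP(j\text{ is active on }W).
\]
Summing over $j$ gives $\E\max_j\PP_W(x_j=0)\leq(c+1)\alpha$. By \eqref{eq:onej} with $\phi=\frac{|V|}{|W|}1_W$, the sum in \eqref{eq:local} is then at most $(c+1)\alpha+o(1)$. If \eqref{eq:local} holds with $\eta=\delta^{16/5}/2$, that sum is at least $\delta^{16/5}/2$. For small $\delta$ this forces $c\gg\delta^{-4/5}$.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

Proposition~\ref{prop:sharp}(b) shows that polynomial complexity is needed for a weight, and for a partition that is good on average. It does not prevent a single affine subspace from having logarithmic codimension. We have not been able to prove the following statement.

\begin{conj}\label{conj:log}
Let $\eps>0$ and $0<\delta\leq1/2$. If $f\colon V\to\C$ is 1-bounded and $\|f\|_{U^4}\geq\delta$, then $\cub(f;W)\geq\delta^{8/3+\eps}$ for some affine subspace $W$ of codimension $O_{p,\eps}(\log(1/\delta))$.
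\end{conj}

This would imply Theorem~\ref{thm:main} without the factor $\|f\|_2^{-5/3}$, and with $\phi$ the normalized indicator of $W$. It would be an analogue of the theorem of Cohen and Zakharov \cite{CZ25}, who find subspaces of logarithmic dimension that have large intersection with a set of moderate doubling.

We also do not determine the best exponent for correlation with an unweighted cubic phase. Taking $\phi=1$ in \eqref{eq:onej} shows that it is at least 4, so it is strictly larger than the local exponent. Finally, it would be interesting to find the local exponent for $U^k$ with $k\geq5$. The quartic $q\cdot q'$ used in Section~\ref{sec:examples} is then itself an admissible phase, so the extremal examples must be different.

\end{document}
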